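\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,booktabs}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\newcommand{\WF}{\varphi^{\mathrm{WF}}}
\newcommand{\QP}{\varphi^{\mathrm{QP}}}
\newcommand{\UQ}{\varphi^{\mathrm{UQ}}}
\newcommand{\SW}{\varphi^{\mathrm{SW}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\bm{e}}
\DeclareMathOperator{\EG}{EG}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\allowdisplaybreaks

\title{\bf Dominating Water Filling in\\ Fractional Assignment with $\ell_1$ Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the assignment of $n$ divisible objects to $n$ agents, each of whom wants a bundle close to her target distribution in $\ell_1$ distance.
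Kawase, Suksompong, Sumita, and Yokoi gave two mechanisms for this problem, water filling (WF) and quadratic programming (QP), that are utilitarian-optimal, envy-free, strategyproof, and treat equals equally.
They showed that the egalitarian welfare of QP is always at least $1/2$ times, and sometimes $n/2$ times, that of WF.
We give a polynomial-time mechanism with the same four properties for which these factors are $1$ and $n-O(1)$; both are best possible.
We also answer their open question by proving that the factor $1/2$ is tight for QP.
Finally, we show that efficiency, envy-freeness, group-strategyproofness, and a mild independence condition force every over-demanded object to be divided as in WF, and that the independence condition cannot be dropped for any $n\ge3$.
\end{abstract}

\section{Introduction}

In random assignment \citep{BM01}, $n$ objects are shared among $n$ agents according to a doubly stochastic matrix, and each agent would ideally receive the whole of her favorite object.
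In the \emph{fractional assignment} problem of \citet{Ram24}, an agent may instead want a mixture, as when working hours are split among tasks.
She reports a target distribution and judges a bundle by its $\ell_1$ distance from the target, or equivalently by its overlap with the target.

\citet{KSSY26} found two mechanisms for this problem that are utilitarian-optimal, envy-free, strategyproof, and satisfy equal treatment of equals.
Their \emph{water filling (WF)} mechanism is also group-strategyproof.
Their \emph{quadratic programming (QP)} mechanism is not, but it has an advantage in \emph{egalitarian welfare}, the overlap of the worst-off agent: it can beat WF by a factor of $n/2$, and it never loses to WF by more than a factor of $2$.
They exhibited a loss of $7/6$ and asked for the exact worst case.
They also asked whether either mechanism is in some sense optimal among those with the four properties.

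Is a loss on some profiles the price of a large gain on others, or is there a mechanism with all four properties that is never worse than WF and sometimes far better?

\subsection{Overview of Results}

We show that such a mechanism exists.
We first prove that the four properties hold for an entire class of convex optimization mechanisms (\Cref{thm:separable}), and then build two mechanisms from this class.
\begin{itemize}
\item The \emph{uniform quota (UQ)} mechanism gives every agent a small quota of each under-demanded object, as far as efficiency permits, and then equalizes the shares of the over-demanded objects.
An agent can be worse off than under WF only if her overlap exceeds $1-1/n$ (\Cref{thm:uq}).
\item The \emph{switch (SW)} mechanism uses quotas only when the reports certify that they cannot lower egalitarian welfare.
Its egalitarian welfare is at least that of WF on every profile (\Cref{thm:sw}).
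\end{itemize}
The following table shows the egalitarian welfare of each mechanism divided by that of WF.
No mechanism can have an entry above $1$ in the first column or above $n$ in the second.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & on every profile, at least & on some profile, at least\\
\midrule
QP \citep{KSSY26} & $1/2$ & $n/2$\\
UQ & $1-1/n$ & $n-2$\\
SW & $1$ & $n-8$\\
\bottomrule
\end{tabular}
\end{center}

A new mechanism is needed for this improvement, because the worst-case loss of QP is exactly~$2$ (\Cref{thm:two}).
Both UQ and SW also beat QP by a factor of $\Omega(n)$ on some profiles.
They do not dominate QP.
Indeed, every efficient and strategyproof mechanism that is never worse than WF loses a factor of $n/2$ to QP on some profile (\Cref{thm:both}).

We then turn to group-strategyproofness.
Every efficient and weakly group-strategyproof mechanism that treats equals equally loses a factor of $\Omega(n)$ to QP on one explicit profile (\Cref{thm:weak}).
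Moreover, the three properties in Theorem~1 of \citet{KSSY26} characterize the way in which WF divides over-demanded objects, provided that utilities are unaffected by the arrival of agents who bring exactly what they want (\Cref{thm:char}).
Without this proviso, the characterization fails for every $n\ge3$ (\Cref{prop:needed}).

\subsection{Related Work}

The closest work is that of \citet{KSSY26}.
Their proof that QP is strategyproof decomposes the derivative of a parametric quadratic program into cycles.
We take the use of cycles from them, but apply it directly to the difference of two outcomes, which permits arbitrary convex costs.
Our \Cref{lem:account} is their argument for the group-strategyproofness of WF with an error term added.

\citet{Ram24} introduced a class of mechanisms that are welfare-equivalent to WF.
He characterized it, up to welfare, by strategyproofness, efficiency, replacement monotonicity, non-bossiness, in-betweenness, and either anonymity or envy-freeness.
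\Cref{thm:char} assumes neither monotonicity condition nor his form of non-bossiness, and uses group incentives and independence instead.
Both results descend from characterizations of the uniform rule \citep{Spr91,Chi94,MSC13}.
The device of changing reports one agent at a time, which we use for \Cref{thm:weak}, is standard in that literature.

Further afield, rationing rules on bipartite networks were studied by \citet{MS13} and \citet{CS13}.
For piecewise uniform cake cutting, \citet{CLPP13} gave a truthful and envy-free mechanism that discards unwanted cake, and \citet{BHS20} examined the difficulties that arise when nothing may be discarded.
Nothing may be discarded in our setting either, and our mechanisms work by controlling who receives the unwanted amounts.

\section{Preliminaries}

\subsection{Model}

There is a set $N$ of agents and a set $M$ of objects, both identified with $\{1,\dots,n\}$, where $n\ge2$.
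Let $\Delta$ be the set of distributions over $M$, and let $\e_j\in\Delta$ put all mass on $j$.
A \emph{profile} $P$ lists a target $\bm p_i\in\Delta$ for each agent.
An \emph{allocation} is a doubly stochastic matrix $X$, whose row $\bm x_i$ is the bundle of agent~$i$.
The \emph{utility} and the \emph{deficit} of a bundle $\bm x$ for a target $\bm p$ are
\[
u(\bm x,\bm p)\coloneqq\sum_{j\in M}\min\{x_j,p_j\},
\qquad
d(\bm x,\bm p)\coloneqq 1-u(\bm x,\bm p)=\tfrac12\|\bm x-\bm p\|_1=\sum_{j\in M}(x_j-p_j)^+ .
\]
An allocation is \emph{utilitarian-optimal} if it maximizes the sum of utilities, \emph{efficient} if no allocation Pareto dominates it, and \emph{envy-free} if $u(\bm x_i,\bm p_i)\ge u(\bm x_r,\bm p_i)$ for all $i,r\in N$.

A \emph{mechanism} $\psi$ maps profiles to allocations, and has one of these properties if all its outputs do.
It satisfies \emph{equal treatment of equals} if agents with the same target always receive the same bundle.
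It is \emph{strategyproof} if no agent can raise her utility by misreporting.
It is \emph{weakly group-strategyproof} if no coalition has a joint report that raises the utility of every member, and \emph{group-strategyproof} if no coalition has a joint report that raises the utility of some member and lowers that of none.
Its \emph{egalitarian welfare} at $P$ is
\[
\EG(\psi,P)\coloneqq\min_{i\in N}u(\psi(P)_i,\bm p_i).
\]

\subsection{Basic Properties}

Let $M_>(P)$, $M_=(P)$, and $M_<(P)$ be the sets of objects whose total demand $\sum_ip_{ij}$ is above, equal to, and below~$1$.
We call them \emph{over-demanded}, \emph{exactly demanded}, and \emph{under-demanded}, and omit $P$ when it is clear.

\begin{lemma}[{\citealp[Lemma~1]{KSSY26}; \citealp[Section~2.1]{Ram24}}]\label{lem:eff}
An allocation $X$ is efficient if and only if it is utilitarian-optimal, and this holds if and only if, for every agent $i$, we have $x_{ij}\le p_{ij}$ on $M_>$, $x_{ij}=p_{ij}$ on $M_=$, and $x_{ij}\ge p_{ij}$ on $M_<$.
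\end{lemma}

We write $\cU(P)$ for the nonempty polytope of these allocations, and use \Cref{lem:eff} throughout without comment.
In any $X\in\cU(P)$, the deficits sum to $\sum_j(\sum_ip_{ij}-1)^+$.
If $x_{ij}<p_{ij}$, $x_{ik}>p_{ik}$, and another agent $r$ has $x_{rj}>0$, then $i$ can take a small amount of $j$ from $r$ in return for the same amount of $k$, and the allocation stays in $\cU(P)$.
We call this an \emph{$(i,r,j,k)$-trade}.

For $j\in M_>$, the \emph{water level} $t_j=t_j(P)$ is defined by $\sum_i\min\{p_{ij},t_j\}=1$; note that $t_j\ge1/n$.
Put
\[
y_{ij}(P)\coloneqq\begin{cases}\min\{p_{ij},t_j\}&\text{if }j\in M_>,\\ p_{ij}&\text{otherwise,}\end{cases}
\qquad\qquad
w_i(P)\coloneqq\sum_{j\in M}y_{ij}(P).
\]
A \emph{WF allocation} is an $X\in\cU(P)$ with $x_{ij}=y_{ij}$ for all $i\in N$ and $j\in M_>$.
It gives agent $i$ utility $w_i(P)\ge\sum_j\min\{p_{ij},1/n\}\ge1/n$.
It is envy-free, since $x_{ij}<p_{ij}$ implies $x_{ij}=t_j\ge x_{rj}$ for every $r$.
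The WF mechanism $\WF$ of \citet{KSSY26} computes a WF allocation in polynomial time and treats equals equally; we need nothing else about it.

Call $i$ a \emph{donor} in $X\in\cU(P)$ if $x_{ij}<y_{ij}$ for some $j$.
Such an object $j$ is over-demanded, so some agent $r$ has $y_{rj}<x_{rj}\le p_{rj}$, and therefore
\begin{equation}\label{eq:donor}
x_{ij}<p_{ij}\qquad\text{and}\qquad x_{ij}<t_j<x_{rj}.
\end{equation}
An efficient allocation is a WF allocation exactly when it has no donor.

The next lemma follows the proof of Proposition~5 of \citet{KSSY26}.

\begin{lemma}\label{lem:account}
Let $P$ and $Q$ agree outside $S\subseteq N$, and let $X'\in\cU(Q)$.
Put $\varepsilon_j\coloneqq\sum_{i\in S}(x'_{ij}-y_{ij}(Q))^+$ for $j\in M_>(Q)$, and $\varepsilon_j\coloneqq0$ otherwise.
Then, for every object $j$,
\[
\sum_{i\in S}\min\{x'_{ij},p_{ij}\}\le\sum_{i\in S}y_{ij}(P)+\varepsilon_j .
\]
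\end{lemma}

\begin{proof}
The claim is trivial unless $j\in M_>(P)$, in which case $\sum_{i\in N}y_{ij}(P)=1$.
If $j\notin M_>(Q)$, then every $i\notin S$ has $x'_{ij}\ge p_{ij}\ge y_{ij}(P)$, and the claim follows.
If $j\in M_>(Q)$, it suffices to show that $\sum_{i\in S}\min\{y_{ij}(Q),p_{ij}\}\le\sum_{i\in S}y_{ij}(P)$.
When $t_j(Q)\le t_j(P)$, this holds term by term.
Otherwise, $y_{ij}(Q)\ge y_{ij}(P)$ for all $i\notin S$, so $\sum_{i\in S}y_{ij}(Q)\le\sum_{i\in S}y_{ij}(P)$.
\end{proof}

The QP mechanism $\QP$ returns the minimizer of $\sum_{i,j}x_{ij}^2$ over $\cU(P)$.
Its optimality conditions give the following.

\begin{lemma}[{\citealp[Lemma~2 and its proof]{KSSY26}}]\label{lem:qp}
Let $X=\QP(P)$.
If $x_{ij}<p_{ij}$ and $x_{ik}>p_{ik}$, then $x_{ij}-x_{ik}\ge x_{rj}-x_{rk}$ for all $r\in N$, and hence $x_{ij}\ge x_{ik}$.
\end{lemma}

\subsection{The UQ and SW Mechanisms}

Fix $L\ge1$, and let $\prec$ be the lexicographic order on $\mathbb R^L$.
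A \emph{cost function} is a map $f\colon[0,1]\to\mathbb R^L$ whose components are continuous and convex, the last one strictly so.

\begin{definition}
A \emph{separable mechanism} is specified by cost functions $f_j^>$ and $f_j^<$ for each object~$j$.
It returns the lexicographic minimizer over $\cU(P)$ of
\[
F_P(X)\coloneqq\sum_{j\in M_>(P)}\sum_{i\in N}f_j^>(x_{ij})+\sum_{j\in M_<(P)}\sum_{i\in N}f_j^<(x_{ij}).
\]
\end{definition}

The minimizer exists by compactness.
It is unique by strict convexity, since the columns in $M_=$ are fixed.
QP is the case in which all cost functions are $x^2$.
Our mechanisms treat over-demanded and under-demanded objects differently.

\begin{definition}
Given quotas $\theta_k\ge0$ for $k\in M$ and a set $J\subseteq M$, the \emph{quota mechanism} $\varphi^{\bm\theta,J}$ is the separable mechanism that minimizes, in this order,
\begin{align*}
F_1&\coloneqq\sum_{j\in J\cap M_>}\sum_{i\in N}x_{ij}^2, &
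F_2&\coloneqq\sum_{k\in M_<}\sum_{i\in N}(\theta_k-x_{ik})^+,\\
F_3&\coloneqq\sum_{j\in M_>}\sum_{i\in N}x_{ij}^2, &
F_4&\coloneqq\sum_{j\in M_>\cup M_<}\sum_{i\in N}x_{ij}^2 .
\end{align*}
The \emph{uniform quota mechanism} $\UQ$ is the case in which $J=\emptyset$ and every quota is $1/n^2$.
\end{definition}

\begin{definition}
Agent $i$ is a \emph{witness} if $p_{in}\ge1/2+1/n$ and $p_{ij}\le1/n$ for all $j<n$.
If there are at least two witnesses, the \emph{switch mechanism} $\SW$ runs the quota mechanism with $J=\{n\}$ and every quota equal to $1/n^2$.
Otherwise, it runs $\WF$.
\end{definition}

Both mechanisms run in polynomial time.
Each of the four stages is a linear or convex quadratic program, whose optimal set is described by fixing some columns or by fixing the optimal value of a linear program.

\section{Properties of Separable Mechanisms}

The following theorem extends Theorem~2 of \citet{KSSY26} from QP to the whole class.

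\begin{theorem}\label{thm:separable}
Every separable mechanism is utilitarian-optimal, envy-free, strategyproof, and satisfies equal treatment of equals.
\end{theorem}

Utilitarian optimality holds by definition, and equal treatment of equals follows from uniqueness of the minimizer.
We prove the other two properties in \Cref{prop:ef,prop:sp}.
Both proofs use the fact that moving two entries toward each other lowers their total cost:
\begin{equation}\label{eq:closer}
f(\alpha+\delta)+f(\beta-\delta)\prec f(\alpha)+f(\beta)\qquad\text{whenever }0<\delta<\beta-\alpha .
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\bm x,\bm x',\bm p\in\Delta$ satisfy $u(\bm x',\bm p)>u(\bm x,\bm p)$.
Suppose that $\bm x'-\bm x=\sum_s\lambda_s(\e_{j_s}-\e_{k_s})$, where $\lambda_s>0$, $x'_{j_s}>x_{j_s}$, and $x'_{k_s}<x_{k_s}$ for all $s$.
Then $x_{j_s}<p_{j_s}$ and $x_{k_s}>p_{k_s}$ for some $s$.
\end{lemma}

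\begin{proof}
An increase in coordinate $j$ adds at most its size to the utility, and adds nothing unless $x_j<p_j$.
A decrease in coordinate $k$ subtracts its full size if $x_k\le p_k$.
Hence
\[
0<u(\bm x',\bm p)-u(\bm x,\bm p)\le\sum_s\lambda_s\bigl(\mathbf 1[x_{j_s}<p_{j_s}]-\mathbf 1[x_{k_s}\le p_{k_s}]\bigr),
\]
and some term is positive.
\end{proof}

\begin{proposition}\label{prop:ef}
Every separable mechanism is envy-free.
\end{proposition}

\begin{proof}
Suppose that $i$ envies $r$ in the output $X$.
Matching the positive part of $\bm x_r-\bm x_i$ with its negative part gives a decomposition as in \Cref{lem:pair}.
Thus there are $j,k$ with $x_{ij}<\min\{p_{ij},x_{rj}\}$ and $x_{ik}>\max\{p_{ik},x_{rk}\}$.
By \eqref{eq:closer}, a small $(i,r,j,k)$-trade lowers the cost of both columns, a contradiction.
\end{proof}

\begin{proposition}\label{prop:sp}
Every separable mechanism is strategyproof.
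\end{proposition}

\begin{proof}
Let $Q$ differ from $P$ only in row $i$, let $X$ and $X'$ be the outputs at $P$ and $Q$, and suppose that $u(\bm x'_i,\bm p_i)>u(\bm x_i,\bm p_i)$.
The matrix $X'-X$ has zero row and column sums.
By circulation decomposition \citep{AMO93}, it is a positive combination of matrices whose nonzero entries alternate between $+1$ and $-1$ along a simple cycle of the agent--object graph and agree in sign with $X'-X$.
By \Cref{lem:pair}, one such matrix $C$ has $i$th row $\e_j-\e_k$ with $x_{ij}<p_{ij}$ and $x_{ik}>p_{ik}$.

We claim that each object on this cycle is over-demanded in both profiles or under-demanded in both.
For $r\ne i$ and any object $\ell$, the following hold.
\begin{itemize}
\item[(a)] If $C_{r\ell}=-1$ and $\ell\notin M_<(P)$, then $x'_{r\ell}<x_{r\ell}\le p_{r\ell}$, so $\ell\in M_>(Q)$.
\item[(b)] If $C_{r\ell}=+1$ and $\ell\notin M_>(P)$, then $x'_{r\ell}>x_{r\ell}\ge p_{r\ell}$, so $\ell\in M_<(Q)$.
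\end{itemize}
The claim for $j\in M_>(P)$ follows from (a), and for $k\in M_<(P)$ from (b).
Every other object on the cycle has both a $+1$ and a $-1$ outside row $i$.
It cannot lie in $M_=(P)$, as (a) and (b) would then both apply, and otherwise one of them gives the claim.

For small $\delta>0$, we now have $X+\delta C\in\cU(P)$ and $X'-\delta C\in\cU(Q)$.
Indeed, every changed entry lies between the corresponding entries of $X$ and $X'$, and outside row $i$ these two entries obey the same constraint.
In row $i$ of $X$, the constraints on $j$ and $k$ are slack.
In row $i$ of $X'$, we lower the share of an over-demanded object and raise that of an under-demanded one.

By the claim, $F_P$ and $F_Q$ apply the same cost function to each changed entry.
Therefore \eqref{eq:closer} gives
$F_P(X+\delta C)+F_Q(X'-\delta C)\prec F_P(X)+F_Q(X')$,
which contradicts the optimality of $X$ or of $X'$.
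\end{proof}

\section{Properties of the UQ and SW Mechanisms}

We begin by bounding the harm that quotas can cause.

\begin{lemma}\label{lem:quota}
Let $X=\varphi^{\bm\theta,J}(P)$ and suppose that $x_{ij}<y_{ij}$.
Then $j\notin J$, and $x_{ik}\le\theta_k$ for every $k$ with $x_{ik}>p_{ik}$.
In particular, if all quotas are $1/n^2$, then every donor has deficit less than $1/n$.
\end{lemma}

\begin{proof}
Take $r$ as in \eqref{eq:donor} and any $k$ with $x_{ik}>p_{ik}$; such a $k$ exists because $x_{ij}<p_{ij}$.
A small $(i,r,j,k)$-trade lowers the sum of squares in column $j$ and changes no other over-demanded column.
If $j\in J$, it lowers $F_1$, which is impossible.
If $j\notin J$ and $x_{ik}>\theta_k$, it preserves $F_1$, does not raise $F_2$, and lowers $F_3$, which is also impossible.
For the last statement, the deficit $\sum_k(x_{ik}-p_{ik})^+$ has at most $n-1$ nonzero terms, each at most $1/n^2$.
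\end{proof}

\begin{theorem}\label{thm:uq}
The mechanism $\UQ$ is utilitarian-optimal, envy-free, strategyproof, and satisfies equal treatment of equals. Moreover:
\begin{itemize}
\item[(i)] On every profile $P$, each agent $i$ has utility at least $\min\{w_i(P),1-1/n\}$. In particular, $\EG(\UQ,P)\ge(1-1/n)\EG(\WF,P)$.
\item[(ii)] For every $n\ge3$, some profile $P$ has $\EG(\UQ,P)\ge1-2/n$, while $\EG(\WF,P)=1/n$ and $\EG(\QP,P)\le2/n$.
\end{itemize}
\end{theorem}

\begin{proof}
The four properties follow from \Cref{thm:separable}.
Part (i) follows from \Cref{lem:quota}, since an agent who is not a donor has utility at least $w_i(P)$.

For (ii), let $\bm p_1=\e_1$ and $\bm p_i=\frac1n\e_1+(1-\frac1n)\e_i$ for $i\ge2$.
Object $1$ is over-demanded with $t_1=1/n$, and every other object has unclaimed supply $1/n$.
Thus $\EG(\WF,P)=1/n$.

Let $\theta=1/n^2$.
Setting $x_{11}=1-2(n-1)\theta$, $x_{1i}=x_{i1}=2\theta$, $x_{ii}=1-1/n$, and $x_{ik}=\theta$ for distinct $i,k\ge2$ gives an allocation in $\cU(P)$ with $F_2=0$.
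So the output of UQ has $F_2=0$ as well.
In it, each agent $i\ge2$ holds at least $1-1/n+(n-2)\theta=1-2\theta$ of the objects $2,\dots,n$, and hence at most $2\theta$ of object~$1$.
Agent $1$ therefore has utility at least $1-2/n$, and the others have utility at least $1-1/n$.

Finally, let $X=\QP(P)$.
If $x_{11}>1/n$, then some $i\ge2$ has $x_{i1}<1/n$, and $x_{ik}>p_{ik}$ for some $k\ge2$.
\Cref{lem:qp} gives $x_{11}\le x_{1k}+x_{i1}\le2/n$.
\end{proof}

The remaining loss in (i) occurs only when WF gives every agent utility above $1-1/n$.
Two witnesses rule this out.
Switching between mechanisms can create incentives to misreport, but a witness receives the same shares of over-demanded objects on both sides of the switch.
This leads to our main result.

\begin{theorem}\label{thm:sw}
The mechanism $\SW$ is utilitarian-optimal, envy-free, strategyproof, and satisfies equal treatment of equals. Moreover:
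\begin{itemize}
\item[(i)] On every profile $P$, it holds that $\EG(\SW,P)\ge\EG(\WF,P)$.
\item[(ii)] For every $n\ge9$, some profile $P$ has
\[
\EG(\SW,P)\ge(n-8)\,\EG(\WF,P)\quad\text{and}\quad\EG(\SW,P)\ge\frac{n-8}{3}\,\EG(\QP,P).
\]
\end{itemize}
\end{theorem}

The factor $1$ in (i) is optimal because WF sometimes gives every agent her target.
The factor $n-8$ is optimal up to the additive constant because $\EG(\WF,P)\ge1/n$ always holds.

\begin{proof}
Utilitarian optimality, envy-freeness, and equal treatment of equals concern one profile at a time, and both branches of SW satisfy them.

Suppose that $P$ has at least two witnesses, and let $X=\SW(P)$.
Then object $n$ is over-demanded and $t_n\le1/2$.
Since $n\in J$, \Cref{lem:quota} gives $x_{in}=y_{in}$ for all $i$.
Each witness thus has deficit at least $1/n$, both in $X$ and under WF.
By \Cref{lem:quota}, she is not a donor.
As $y_{ij}=p_{ij}$ for a witness $i$ and $j<n$, we obtain
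\begin{equation}\label{eq:witness}
x_{ij}=y_{ij}\qquad\text{for every witness }i\text{ and every }j\in M_>.
\end{equation}

\emph{Part (i).}
With fewer than two witnesses, there is nothing to prove.
Otherwise, $\EG(\WF,P)\le1-1/n$.
Every donor has utility above $1-1/n$, and every other agent $i$ has utility at least $w_i(P)$.

\emph{Strategyproofness.}
Fix a profile $P$ and an agent $i$.
If the other agents include no witness, or at least two, then the branch does not depend on her report.
Both branches are strategyproof, by \Cref{lem:account} and \Cref{thm:separable}.
Suppose that the others include exactly one witness.
Whatever $i$ reports, either WF is run or \eqref{eq:witness} applies to her.
So at the reported profile $Q$, she receives $y_{ij}(Q)$ of every $j\in M_>(Q)$.
By \Cref{lem:account} with $S=\{i\}$, her true utility is at most $w_i(P)$, and truthful reporting attains this value.

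\emph{Part (ii).}
Let $m=n-2$ and $\theta=1/n^2$, and consider
\begin{gather*}
\bm p_1=\e_1,\qquad
\bm p_i=\tfrac1m(\e_1+\e_{n-1})+\bigl(1-\tfrac2m\bigr)\e_i\quad(2\le i\le m),\\
\bm p_{n-1}=\bm p_n=\bigl(0,\tfrac1{2n},\dots,\tfrac1{2n},\tfrac12+\tfrac1n\bigr).
\end{gather*}
The last two agents are witnesses.
Objects $1$ and $n$ are over-demanded, with $t_1=1/m$ and $t_n=1/2$, so $\EG(\WF,P)=1/m$.
The unclaimed supply is $2/m-1/n\ge n\theta$ on each of the objects $2,\dots,m$, and $1/m-1/n\ge\theta$ on object $n-1$.

We construct an efficient allocation that minimizes $F_1$ and has $F_2=0$.
Split object $n$ equally between the witnesses.
Meet all demands on objects $2,\dots,n-1$, and raise every zero entry in these columns to $\theta$; the unclaimed supply suffices, and all positive demands are at least $\theta$.
Complete each row $i\in\{2,\dots,m\}$ with $1/m-(m-2)\theta\ge0$ of object~$1$.
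Give agent $1$ the rest of that object, namely
\[
\xi\coloneqq 1/m+(m-1)(m-2)\theta\ge 1/n+(n-3)(n-4)/n^2\ge1-6/n.
\]
Her row now sums to $1/m+(m^2-2m+2)\theta\le1$.
Complete rows $1$, $n-1$, and $n$ arbitrarily with the remaining supply.

It follows that the output of SW has $F_2=0$.
Each agent in $\{2,\dots,m\}$ then has deficit at least $(m-2)\theta$, all of it on object $1$, so agent $1$ has utility at least $\xi$.
All other agents have utility at least $1-1/m$.
Hence $\EG(\SW,P)\ge1-6/n\ge(n-8)/m$.

Finally, let $X=\QP(P)$.
If $x_{11}>1/m$, then some $i\in\{2,\dots,m\}$ has $x_{i1}<1/m$, and $x_{ik}>p_{ik}$ for some under-demanded $k$.
\Cref{lem:qp} gives $x_{11}\le x_{1k}+x_{i1}\le3/m$.
Thus $\EG(\QP,P)\le3/m$.
\end{proof}

\section{Comparison with the QP Mechanism}

\citet{KSSY26} asked for the least constant $c$ such that $\EG(\WF,P)\le c\cdot\EG(\QP,P)$ on all profiles, and proved that $7/6\le c\le2$.
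We show that $c=2$.

\begin{theorem}\label{thm:two}
For all integers $s\ge2$ and $n\ge2s^4+3s^2+2s+1$, some profile $P$ has $\EG(\QP,P)=1/2$ and $\EG(\WF,P)\ge(s-1)/(s+2)$.
\end{theorem}

\begin{proof}
Let $A$ be a set of $s^2$ objects, divided into $s$ blocks of size $s$, and let $B$ be a set of $s^2+1$ further objects.
Besides agent $1$, there are $s+2$ \emph{heavy} agents for each block, and the remaining $K\ge2s^2(s^2+1)$ agents are \emph{light}.
Put
\[
\beta\coloneqq\frac1{2(s^2+1)},\quad
\gamma\coloneqq\frac1{2s^2}-\beta,\quad
h\coloneqq\frac{1-\beta}{s(s+2)},\quad
\rho\coloneqq1-\frac1{2s^2}-(s+2)h .
\]
Then $0<\rho<1$ and $\rho/K\le1/(2s^2(s^2+1))=\gamma$.
Define $X$ as follows.
\begin{itemize}
\item Agent $1$ receives $1/(2s^2)$ of each object in $A$ and $\beta$ of each object in $B$.
\item A heavy agent receives $h$ of each object in her block and of each object in $B$.
\item A light agent receives $\rho/K$ of each object in $A$.
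\end{itemize}
The columns in $A\cup B$ and row $1$ sum to $1$, and the other rows sum to at most~$1$.
Complete each row evenly over the objects outside $A\cup B$.
These columns have equal sums, so $X$ is doubly stochastic.

Let $\bm p_1$ be uniform on $A$, and let $\bm p_i=\bm x_i$ for $i\ne1$.
Then $M_>=A$, $M_<=B$, and $X\in\cU(P)$.
In passing from $X$ to any $X'\in\cU(P)$, each agent $i\ne1$ only gives up objects in $A$, say $\delta_i\ge0$ in total, and gains $\delta_i$ in $B$.
Hence $\langle\bm x_i,\bm x'_i-\bm x_i\rangle$ is at least $0$ for a heavy agent and at least $-\gamma\delta_i$ for a light agent.
For agent $1$, it equals $\gamma\sum_{i\ne1}\delta_i$.
So $\langle X,X'-X\rangle\ge0$, which shows that $X=\QP(P)$ and $\EG(\QP,P)=1/2$.

Now let $\tau\coloneqq(s-1)/(s^2(s+2))$ and $j\in A$.
The total demand for $j$ is $1+1/(2s^2)$.
Replacing the $s+2$ heavy demands by $\tau$ and using $\beta s\le1/2$ gives
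\[
\sum_{i\in N}\min\{p_{ij},\tau\}\le1+\frac1{2s^2}-(s+2)(h-\tau)=1+\frac1{2s^2}-\frac{1-\beta s}{s^2}\le1 .
\]
Thus $t_j\ge\tau$.
No demand for $j$ exceeds $1/s^2$, so WF meets at least a fraction $s^2\tau=(s-1)/(s+2)$ of every demand.
\end{proof}

One might hope to strengthen \Cref{thm:sw} so that the mechanism also stays within a constant factor of QP.
This is impossible, even without any fairness requirement.

\begin{theorem}\label{thm:both}
Let $n\ge3$, and let $\psi$ be efficient and strategyproof with $\EG(\psi,P)\ge\EG(\WF,P)$ for all $P$.
Then some profile $P$ has $\EG(\psi,P)\le1/n$ and $\EG(\QP,P)\ge1/2$.
\end{theorem}

\begin{proof}
For $a\in(1/n,1]$, let $P_a$ be the profile in which agent $1$ has target $a\e_1+(1-a)\e_n$ and all others have target
\begin{equation}\label{eq:pbar}
\bar{\bm p}\coloneqq\Bigl(\frac1n,\frac{n-1}{n(n-2)},\dots,\frac{n-1}{n(n-2)},0\Bigr).
\end{equation}
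All objects except $n$ are over-demanded.
Under WF, agent $1$ has deficit $a-1/n$ and every other agent has deficit $D\coloneqq1/(n(n-1))$.
Under $\psi$, agent $1$ receives $g(a)\e_1+(1-g(a))\e_n$ for some $g(a)\le a$.

Suppose that $g$ takes a value $1/n+\beta$ with $\beta>0$.
At $a=1/n+2\beta/3$, strategyproofness gives $a-g(a)\le\beta/3$, so $g$ also takes a value in $[1/n+\beta/3,\,1/n+2\beta/3]$.
By repeating this step, we may assume that $0<\beta\le D$.
At $a=1/n+\beta$, strategyproofness gives $g(a)=a$.
The total deficit $\beta+(n-1)D$ then falls on the other agents, so one of them has deficit above $D$.
No deficit under WF exceeds $D$, a contradiction.
Hence $\EG(\psi,P_1)\le g(1)\le1/n$.

At $P_1$, QP gives agent $1$ at least $1/2$ of object $1$ by \Cref{lem:qp}.
The total deficit is $1$, so each of the $n-1$ identical agents has deficit at most $1/2$.
\end{proof}

\section{Group-Strategyproof Mechanisms}

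\subsection{The Cost of Group-Strategyproofness}

Our first result shows that the linear loss of WF against QP is shared by all efficient mechanisms that resist coalitions and treat equals equally.

\begin{theorem}\label{thm:weak}
For every $n\ge4$, there is a profile $P$ with $\EG(\QP,P)>1/4$ such that $\EG(\psi,P)<2/(n-1)$ for every efficient and weakly group-strategyproof mechanism $\psi$ satisfying equal treatment of equals.
\end{theorem}

\begin{proof}
Put $c\coloneqq1/(n-1)$, and let $\bm p_1=\e_1$, $\bm p_2=\e_2$, and $\bm p_i=(c,\dots,c,0)$ for $i\ge3$.
Only objects $1$ and $2$ are over-demanded.

Let $X=\QP(P)$.
The unclaimed supply of objects $3,\dots,n-1$ totals less than $1$, and by symmetry agents $1$ and $2$ receive equal parts of it.
As $x_{12}=0$, we get $x_{11}+x_{1n}>1/2$, so $x_{11}>1/4$ by \Cref{lem:qp}.
The same holds for $x_{22}$, and the other agents have utility at least $1-2c\ge1/3$.

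Let $\gamma_1,\gamma_2\ge c$ be the utilities of agents $1$ and $2$ under $\psi$.
Each agent $i\ge3$ has deficit $D\coloneqq(\gamma_1+\gamma_2-2c)/(n-2)$.
Suppose that $\gamma_2\ge2c$, so that $D>\gamma_1c$.
If $\gamma_1=1$, let $\gamma=1$; otherwise, choose $\gamma\in(\gamma_1,1]$ with $\gamma c<D$.
Put
\[
\bm q\coloneqq\gamma\e_1+(1-\gamma)\e_n,\qquad
\bm z\coloneqq c(\bm 1-\bm q)=\bigl((1-\gamma)c,\,c,\dots,c,\,\gamma c\bigr).
\]
For $0\le s\le n-2$, let $Q_s$ be the profile in which agent $1$ reports $\bm q$, agents $3,\dots,s+2$ report $\bm z$, and the rest report $\e_2$.
Only object $2$ is over-demanded in $Q_s$, so agent $1$ receives $\bm q$ and the others share $(n-1)\bm z$.

We show by induction that each of the others receives $\bm z$.
For $s=0$, this is equal treatment of equals.
In $Q_{s+1}$, agent $s+3$ can obtain her target $\bm z$ by reporting $\e_2$, so she receives $\bm z$.
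By equal treatment of equals, so do the other agents who report $\bm z$, and then so do those who report $\e_2$.

Moving from $P$ to $Q_{n-2}$ therefore lowers the true deficit of each agent $i\ge3$ from $D$ to $\gamma c$.
Agent~$2$ does not change her report, and agent $1$ either strictly gains or does not change hers.
This contradicts weak group-strategyproofness, so $\gamma_2<2c$.
\end{proof}

\subsection{A Characterization of Water Filling}

We now consider mechanisms defined for every $n\ge2$.
Given $P$, form $P^+$ by adding two objects $a,b$ that no original agent demands, and two \emph{bystanders} with target $\bm g^\circ\coloneqq(\e_a+\e_b)/2$.
Every efficient allocation gives the new objects to the bystanders, which leaves the original problem unchanged.
A mechanism is \emph{independent of bystanders} if each original agent always has the same utility at $P^+$ as at $P$.
Both WF and QP have this property.

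\begin{theorem}\label{thm:char}
A mechanism is efficient, envy-free, group-strategyproof, and independent of bystanders if and only if it always returns a WF allocation.
\end{theorem}

The main step concerns a fixed number of agents and does not use independence.
The idea is that the bystanders can change which objects are left over without changing any other agent's utility.

\begin{proposition}\label{prop:plus}
If $\psi$ is efficient, envy-free, and group-strategyproof, then it returns a WF allocation on every profile of the form $P^+$.
\end{proposition}

\begin{proof}
Let $N_0$ be the set of original agents.
We start with two observations.

\medskip
(A) \emph{If the output at some profile is $X$, and every agent $r\ne i$ replaces her target by $\bm x_r$, then the output is still $X$.}
Indeed, these agents can all obtain their new targets by returning to their old reports.
By group-strategyproofness they all receive their new targets, and $i$ receives what remains.

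\medskip
For the second observation, let $R$ be a list of targets for $N_0$ with no demand for $a$.
Call $\bm g\in\Delta$ \emph{admissible} for $R$ if $g_a=1/2$ and no object in the support of $\bm g$ is over-demanded in $(R,\bm g,\bm g)$.

\medskip
(B) \emph{The utility of each $i\in N_0$ at $(R,\bm g,\bm g)$ is the same for all admissible $\bm g$.}
To see this, consider the profile $(R,\e_a,\e_a)$.
By efficiency and envy-freeness, each bystander has utility $1/2$ there.
If both report $\bm g$ instead, they receive $\bm g$ and again have true utility $1/2$.
By group-strategyproofness, applied to the bystanders together with $i$, this change does not raise the utility of $i$.
But in both profiles the total utility of $N_0$ is $\sum_\ell\min\{1,c_\ell\}$, where $c_\ell$ is the demand for $\ell$ in $R$.
So every $i\in N_0$ has the same utility in both profiles, which proves (B).

\medskip
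Suppose that $X=\psi(P^+)$ has a donor $i$, and take $j$ and $r$ as in \eqref{eq:donor}.
The bystanders receive $\bm g^\circ$, so $i,r\in N_0$ and no agent in $N_0$ holds any of $a$ or $b$.
We construct a profile in which $i$ envies~$r$.

\medskip
\underline{Step 1}: Leave a little of every other object that $i$ demands unclaimed.
Choose $k$ with $x_{ik}>p_{ik}$, and choose $\delta>0$ smaller than $p_{ij}-x_{ij}$, $x_{ik}-p_{ik}$, and $(x_{rj}-x_{ij})/4$.
Put
\[
\bm q^\circ\coloneqq\bm x_i+\delta(\e_j-\e_k),\qquad \bm q\coloneqq(1-\delta/2)\,\bm q^\circ+(\delta/2)\,\e_j .
\]
By (A), $\psi(\bm p_i,X_{-i})=X$.
Let $\bm x'$ be the bundle of $i$ at $(\bm q,X_{-i})$.
Strategyproofness gives $d(\bm x',\bm p_i)\ge d(\bm x_i,\bm p_i)=d(\bm q^\circ,\bm p_i)+\delta$.
By the triangle inequality, her deficit at this profile is
\[
\sigma\coloneqq d(\bm x',\bm q)\ge\delta-d(\bm q^\circ,\bm q)\ge\delta/2>0 .
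\]
Only $j$ is over-demanded here, by the amount $T\coloneqq q_j-x_{ij}$, and $\sigma\le T<2\delta$.
The unclaimed supply is the vector $\bm v$ with $v_j=0$ and $v_\ell=x_{i\ell}-q_\ell$ for $\ell\ne j$.
Its entries sum to $T$, and $v_\ell>0$ whenever $\ell\ne j$ and $q_\ell>0$.

\medskip
\underline{Step 2}: Make $i$ the only agent with a deficit.
Change the bystanders' target to $\bm g\coloneqq\bm g^\circ+(\bm v-T\e_b)/2$.
Now all objects except $j$ and $b$ are exactly demanded, and $b$ is under-demanded, so $\bm g$ is admissible.
Let $Z$ be the output.
By (B), agent $i$ still has deficit $\sigma$, so $\bm z_i=\bm q-\sigma\e_j+\sigma\e_b$.
Also,
\begin{equation}\label{eq:gap}
z_{rj}\ge x_{rj}-T>x_{ij}+T=q_j .
\end{equation}
By (A), the output at $(\bm q,Z_{-i})$ is $Z$.
In this profile, $j$ is over-demanded by $\sigma$ and the unclaimed supply is $\sigma\e_b$.

\medskip
\underline{Step 3}: Return the objects of Step 1 to $i$.
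In $(\bm q,Z_{-i})$, change the bystanders' target to $\bm g^\circ+(1-\sigma/T)(\bm v-T\e_b)/2$.
The unclaimed supply becomes $(\sigma/T)\bm v$, and the new target is admissible.
By (B), agent $i$ still has deficit $\sigma$, which is the total deficit.
So everyone else receives her target, and $i$ receives
\[
\bm x^*\coloneqq\bm q-\sigma\e_j+(\sigma/T)\bm v .
\]
For every $\ell\ne j$ with $x^*_\ell>0$, we have $v_\ell>0$ and hence $x^*_\ell>q_\ell$.
Let $\rho>0$ be the minimum of $\sigma$ and these gaps $x^*_\ell-q_\ell$.

\medskip
\underline{Step 4}: Move the target of $i$ to $\e_j$.
Keep the other targets as in Step 3; they sum to $\bm 1-\bm x^*$.
For $s\in[0,1]$, let $\bm x(s)$ be the bundle of $i$ when she reports $\bm q(s)\coloneqq(1-s)\bm q+s\e_j$.
No object $\ell\ne j$ is over-demanded, so $q_\ell(s)\le x_\ell(s)\le x^*_\ell$.
Put
\[
G(s)\coloneqq x_j(s)-x^*_j=\sum_{\ell\ne j}\bigl(x^*_\ell-x_\ell(s)\bigr)\ge0 .
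\]
If $0<G(s)\le\rho$, then $x_\ell(s)\ge q_\ell$ for all $\ell\ne j$, and an agent with target $\bm q$ gains by reporting $\bm q(s)$.
Hence $G(s)=0$ or $G(s)>\rho$ for every $s$.

Suppose that $G(s)=0$ and $G(s')>\rho$, where $0<s'-s<\rho$.
An agent with target $\bm q(s)$ who reports $\bm q(s')$ gains at least $\min\{G(s'),\sigma\}\ge\rho$ on object $j$, and loses at most $s'-s$ on the other objects.
This contradicts strategyproofness.
Starting from $G(0)=0$ and taking steps shorter than $\rho$, we obtain $G(1)=0$.

Thus agent $i$ receives $\bm x^*$ when her target is $\e_j$.
Her deficit $1-x^*_j$ is the total deficit, so $r$ receives $\bm z_r$.
By \eqref{eq:gap}, $z_{rj}>x^*_j$, and $i$ envies $r$, a contradiction.
\end{proof}

\begin{proof}[Proof of \Cref{thm:char}]
A mechanism that always returns a WF allocation is efficient and envy-free.
It is independent of bystanders because $w_i(P^+)=w_i(P)$.
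It is group-strategyproof because, by \Cref{lem:account}, no coalition can raise its total utility.

Conversely, let $\psi$ have the four properties.
By \Cref{prop:plus} and independence, every agent $i$ has utility $w_i(P)$ at every profile $P$.
Suppose that $X=\psi(P)$ is not a WF allocation.
By \eqref{eq:donor}, $t_j<x_{rj}\le p_{rj}$ for some agent $r$ and over-demanded object $j$.
At $Q=(\bm x_r,P_{-r})$, strategyproofness gives $r$ utility $1$.
But $j$ is over-demanded in $Q$ with the same water level, so $w_r(Q)<1$, a contradiction.
\end{proof}

The independence condition cannot be removed, as we prove in Appendix~\ref{app:needed}.

\begin{proposition}\label{prop:needed}
For every $n\ge3$, there is an efficient, envy-free, and group-strategyproof mechanism satisfying equal treatment of equals whose utilities differ from those of WF on some profile.
\end{proposition}

\section{Conclusion and Future Work}

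Among mechanisms that are utilitarian-optimal, envy-free, strategyproof, and treat equals equally, WF is dominated in egalitarian welfare, with a gain on some profiles that is essentially as large as possible.
QP does not achieve this, since its worst-case loss is exactly a factor of $2$.
Once group-strategyproofness and independence of bystanders are required, WF allocations are the only option.

Two questions are left open.
UQ treats all objects symmetrically, whereas SW singles out one object and departs from WF only in the presence of witnesses; can both guarantees of \Cref{thm:sw} be obtained symmetrically?
Also, without independence of bystanders, can an efficient, envy-free, and group-strategyproof mechanism exceed the egalitarian welfare of WF by an unbounded factor?

\appendix

\section{Proof of \Cref{prop:needed}}\label{app:needed}

Define $\bm z\in\Delta$ by $z_n=1/(n-1)$ and $z_\ell=(n-2)/(n-1)^2$ for $\ell<n$, so that $z_\ell<1/n<z_n$.
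Let $\varphi$ be the quota mechanism with $J=\emptyset$, $\theta_n=1/n$, and all other quotas zero.
Let $\psi$ run $\varphi$ if at least $n-2$ agents report $\bm z$, and $\WF$ otherwise.
Like both branches, $\psi$ is efficient and envy-free and treats equals equally.

\paragraph{Exceptional profiles.}
Call $P$ \emph{exceptional} if $X=\psi(P)$ has a donor $s$.
By \Cref{lem:quota}, the only object of which a donor receives more than her demand is $n$, and she receives at most $1/n$ of it.
So $n$ is under-demanded, and no donor has target $\bm z$.
As all water levels are at least $1/n$, every agent with target $\bm z$ receives $\bm z$, which is also her bundle under WF.
The agent $r$ in \eqref{eq:donor} therefore has a different target as well, and all agents other than $s$ and $r$ have target $\bm z$.

Agent $r$ is not a donor.
Otherwise, \eqref{eq:donor} would also hold for another object with the roles of $s$ and $r$ reversed, and a small exchange of the two objects would lower $F_3$ while preserving $F_1$ and $F_2$.
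So on the over-demanded objects, $X$ differs from a WF allocation only by transfers from $s$ to $r$.
Their total size $\eta$ satisfies
\begin{equation}\label{eq:eta}
0<\eta\le d(\bm x_s,\bm p_s)=x_{sn}-p_{sn}\le1/n-p_{sn}.
\end{equation}
We call $r$ the \emph{recipient}. Her utility is $w_r(P)+\eta$, and that of $s$ is $w_s(P)-\eta$.

Exceptional profiles exist.
Let $\bm p_1=\e_1$, let $\bm p_2=\bar{\bm p}$ from \eqref{eq:pbar}, and let all other targets be $\bm z$.
Only object $1$ is over-demanded, because $(n-1)^3\le n(n-2)(2n-3)$ for $n\ge3$.
A WF allocation gives everyone except agent $1$ her target, so it has $x_{2n}=0$ and $x_{1n}=1/(n-1)>\theta_n$.
A small $(1,2,1,n)$-trade lowers $F_2$, so $\psi$ does not return a WF allocation.

\paragraph{Group-strategyproofness.}
Suppose that a coalition $S$ changes $P$ to $Q$ so that no member loses and some member gains.
Let $X=\psi(P)$ and $X'=\psi(Q)$.

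\medskip
\underline{Case 1}: $Q$ is not exceptional.
By \Cref{lem:account}, the total true utility of $S$ in $X'$ is at most $\sum_{i\in S}w_i(P)$.
So $P$ is exceptional, its donor $s$ lies in $S$, and its recipient does not.
The other members of $S$ have target $\bm z$ and receive it in $X$.
Hence they receive it in $X'$ too, and $s$ is the member who gains.

Since $\varphi$ is strategyproof, one of these other members reports some $\bm q\ne\bm z$.
Choose $\ell$ with $q_\ell>z_\ell$.
As she receives $\bm z$ in the WF allocation $X'$, object $\ell$ is over-demanded in $Q$ and $z_\ell=t_\ell(Q)\ge1/n$.
Thus $\ell=n$, and $x'_{in}\le p_{in}$ for every $i\ne s$.
Therefore
\[
d(\bm x'_s,\bm p_s)\ge x'_{sn}-p_{sn}\ge1-\sum_{i\in N}p_{in}\ge x_{sn}-p_{sn}=d(\bm x_s,\bm p_s),
\]
a contradiction.

\medskip
\underline{Case 2}: $Q$ is exceptional, with donor $s$, recipient $r$, and total transfer $\eta$.
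If both $s$ and $r$ lie in $S$, then every agent outside $S$ receives her target $\bm z$ in $X'$, so $X'$ Pareto dominates $X$ at $P$.
Hence at most one of them lies in $S$.

First, suppose that $n\notin M_<(P)$.
Then $P$ is not exceptional, and $S$ has total utility $\sum_{i\in S}w_i(P)$ in $X$.
If $r\notin S$, all error terms in \Cref{lem:account} vanish, so this total cannot increase.
If $r\in S$, the error terms sum to $\eta$, and $s\notin S$.
Every $i\notin S$ has $x'_{in}\ge p_{in}$, and $x'_{sn}\ge p_{sn}+\eta$ by \eqref{eq:eta} applied to $Q$.
Since $\sum_iy_{in}(P)=1$, we get $\sum_{i\in S}x'_{in}\le\sum_{i\in S}y_{in}(P)-\eta$.
This improves the bound of \Cref{lem:account} for object $n$ by $\eta$, and again the total cannot increase.

Now suppose that $n\in M_<(P)$.
We claim that every agent $i$ with $\bm p_i\ne\bm z$ strictly prefers $\bm x_i$ to $\bm z$.
If she is not a donor in $X$, then
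\[
u(\bm x_i,\bm p_i)\ge p_{in}+\sum_{\ell<n}\min\{p_{i\ell},1/n\}>u(\bm z,\bm p_i),
\]
where the strict inequality holds because $p_{i\ell}>z_\ell$ for some $\ell\in M$.
If she is a donor, then \eqref{eq:eta} gives $d(\bm x_i,\bm p_i)\le1/n-p_{in}<z_n-p_{in}\le d(\bm z,\bm p_i)$.
This proves the claim.

The $n-2$ agents who report $\bm z$ in $Q$ receive $\bm z$ in $X'$, so by the claim they are truthful.
Thus $\psi$ runs $\varphi$ at both profiles.
These agents receive $\bm z$ in $X$ as well, so they do not gain.
Only the one member of $S\cap\{s,r\}$ can misreport or gain, which contradicts the strategyproofness of $\varphi$. \qed

\end{document}
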